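\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title{Lattice Coding and the Generalized Degrees of Freedom of the Two-Hop Interference Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized degrees of freedom (GDoF) region of the two-hop ($2\times2\times2$) Gaussian interference network is determined for all values of its eight link strengths. It was previously known in special cases, such as equal strengths or a missing link in each hop. The region is a polytope given by an explicit finite linear program, and it is achieved by functional decode-and-forward. Unless the two terms in the determinant of a hop are equally strong, the polytope also gives the capacity region within a gap independent of the power, and it is the exact capacity region of the linear deterministic model. In the remaining case it is the GDoF region for almost all channel coefficients. For the symmetric network the sum GDoF is evaluated explicitly. It has infinitely many linear pieces.
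\end{abstract}

\section{Introduction}
Capacity regions of networks with several flows are rarely known, and much of what is understood about them comes from approximations at high signal-to-noise ratio. The degrees of freedom (DoF) treat all links as equally strong. The generalized degrees of freedom (GDoF) of Etkin, Tse and Wang \cite{ETW} retain the strength of each link.

This difference matters when relays are present. Relays do not increase the DoF of a fully connected interference channel \cite{CJ}, but Chaaban and Sezgin \cite{CS} showed that one relay increases its GDoF. They used a layered form of functional decode-and-forward (FDF), in which the sources stack lattice codes on a ladder of power levels and the relay decodes one sum per level. The GDoF of the symmetric channel with one relay was completed in \cite{GCS}, and a constant gap is known when the relay hears only one source \cite{BPY}.

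A second relay brings a new difficulty. The relays hold different mixtures of the messages, and they must process them separately so that the interference cancels in the air. The basic model for this problem is the $2\times2\times2$ network, a cascade of two interference channels without source-destination links. Mohajer, Diggavi, Fragouli and Tse \cite{MDFT} found its deterministic capacity region and its approximate Gaussian capacity region for the ZS and ZZ topologies, in which each hop lacks one link. Gou et al.\ \cite{Gou} showed that the fully connected network has two DoF for almost all coefficients. DoF results were extended to more hops and more users in \cite{SA1,SA2}. Sun, Krishnamurthy and Jafar \cite{SKJ} bounded the DoF of multi-antenna networks through the mismatch between the ranks of the two hops. Wang and Jafar \cite{WJ} found the sum GDoF for identical symmetric hops under finite-precision channel knowledge. To our knowledge, the GDoF of the fully connected network with general strengths, and the capacity of its deterministic model, have remained open even for symmetric hops. For arbitrary topologies, two-flow problems are as hard as general network coding \cite{KATW}.

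In this paper, we determine the GDoF region for all eight strengths and show that layered FDF achieves it. The proof does not divide the parameters into interference regimes. The upper bound records, for an arbitrary code, how much information each level of one signal shares with each level of another. To turn these numbers into a code, we fix trivial encoders and decoders and design \emph{channel matrices} that suit them. The designed channel turns out to differ from the true one only by changes of basis at the nodes. The next section defines the network and its signal levels.

\section{Network Model and Notation}
Source $s\in\{1,2\}$ has a uniform message $M_s$ of rate $R_s$ for destination $s$, and the messages are independent. The relays are indexed by $r\in\{a,b\}$, and $\bar r$ denotes the relay other than $r$. In each channel use, relay $r$ and destination $s$ receive
\begin{align*}
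y_r&=\sum_s h_{rs}P^{\alpha_{rs}/2}x_s+z_r, &
v_s&=\sum_r g_{sr}P^{\beta_{sr}/2}u_r+z_s'.
\end{align*}
The noises are independent standard Gaussians, the inputs $x_s,u_r$ have average power at most one, and $P>1$. Each relay input is a function of that relay's past observations. The exponents are nonnegative. The coefficients are real, constant and known to all nodes. Their magnitudes are at most $\Gamma$, and at least $1/\Gamma$ on links with a positive exponent. Any set of real gains can be written in this way with $\Gamma=1$.

The capacity region $\mathcal C(P)$ is defined with vanishing average error probability, and logarithms are binary. The GDoF region $\mathcal D$ consists of the limits of $(R_1,R_2)/\frac12\log P$ as $P\to\infty$, with $(R_1,R_2)\in\mathcal C(P)$.

For integer exponents we also consider the linear deterministic model \cite{ADT}. Its signals are vectors over a finite field, and a link of exponent $\alpha$ adds the top $\alpha$ entries of its input to the bottom $\alpha$ entries of its output.

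\begin{definition}[Levels]
Give source $s$ the interval of \emph{depths} $[0,\max_r\alpha_{rs}]$, and relay $r$ the interval of \emph{heights} $[0,\max_s\alpha_{rs}]$. If $\alpha_{rs}>0$, link each depth $x\le\alpha_{rs}$ of $s$ to the height $\alpha_{rs}-x$ of $r$. Cut the four intervals at all points joined by a chain of links to a depth or height $0$. The resulting subintervals are the \emph{levels} of the first hop. The levels of the second hop are defined in the same way from $\beta$.
\end{definition}

Every point has at most two links. Four consecutive links go once around the hop and shift a point by $\pm\delta$, where
\[
\delta=\alpha_{a1}+\alpha_{b2}-\alpha_{a2}-\alpha_{b1}.
\]
Hence the number of levels is finite. It is bounded by an absolute constant if $\delta=0$ or an exponent is zero, and it is $O(1+\max\alpha_{rs}/|\delta|)$ otherwise.

Links carry levels onto levels of the same width, and so define the \emph{level graph}. Every level has one or two neighbors in this graph. We call a hop \emph{critical} if $\delta=0$ and its four exponents are positive. The level graph of a noncritical hop is a disjoint union of paths.

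The levels of each signal are numbered $1,2,\dots$ from the strongest (highest) to the weakest (lowest). The width of level $\ell$ is $|\ell|$. For example, with direct exponents $3$ and cross exponents $2$, every node has three levels of width one. Level $j$ of a source is then linked to level $j$ of its own relay and, if $j<3$, to level $j+1$ of the other.

For a source level $\ell$, let $\pi_r(\ell)$ be the receive level of relay $r$ linked to it, or $\infty$ if there is none. For a destination level $\ell'$, let $\sigma_r(\ell')$ be the transmit level of relay $r$ linked to it, or $0$ if there is none. Both maps are nondecreasing. Two kinds of relay levels need special treatment.
\begin{itemize}
\item A receive level is a \emph{collision level} if it is linked to two source levels, neither of which is linked to the other relay.
\item A transmit level is a \emph{broadcast level} if it is linked to two destination levels, neither of which is linked to the other relay. The broadcast levels of a relay, if any, are its highest ones, and they occupy the highest levels of both destinations.
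\end{itemize}

Throughout, $\Lambda$ is the total number of levels and $x^+=\max\{x,0\}$. A range in an argument of an array denotes summation over that range, and a dot denotes summation over all values. For instance, $\kappa(\ge i,\cdot)=\sum_{i'\ge i}\sum_k\kappa(i',k)$.

\section{Main Result}
The region is described by three kinds of nonnegative arrays.
\begin{itemize}
\item $\omega_s(\ell,\ell')$ is indexed by a level of source $s$ and a level of destination $s$. It measures the part of message $s$ that is sent on $\ell$ and resolved on $\ell'$.
\item $\kappa_r(i,k)$ is indexed by a receive level $i$ of relay $r$, or $i=\infty$, and a transmit level $k$ of relay $\bar r$. It measures what relay $r$ fails to resolve on level $i$ and relay $\bar r$ supplies on level $k$. The index $\infty$ stands for everything below the noise, and $|\infty|=0$.
\item $\tau_r(i,k)$ is an auxiliary array with the same indices, needed only for broadcast levels $k$.
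\end{itemize}
To compare $\omega_s$ with $\kappa_r$, put
\[
\omega_s^r(i,k)=\sum_{\pi_r(\ell)=i,\ \sigma_{\bar r}(\ell')=k}\omega_s(\ell,\ell'),
\qquad \omega^r=\omega_1^r+\omega_2^r .
\]
In these two arrays the second index may also be $0$.

\begin{definition}
The polytope $\cR$ consists of the pairs $(d_1,d_2)$ for which such arrays exist with
\begin{equation}\label{L1}
\omega_s(\cdot,\cdot)=d_s,\qquad \omega_s(\ell,\cdot)\le|\ell|,\qquad \omega_s(\cdot,\ell')\le|\ell'|
\end{equation}
for all $s,\ell,\ell'$, and with the following for all $r,s$ and all indices $i,k$ of $\kappa_r$:
\begin{align}
\kappa_r(i,\ge k)&\le\omega_s^r(i,\ge k) &&\text{if } i<\infty,\label{L2}\\
\kappa_r(\infty,\ge k)&\le\omega^r(\infty,\ge k),\label{L3}\\
\omega_s^r(<i,k)+\kappa_r(\ge i,k)&\le|k|,\label{L4}\\
\omega^r(\ge i,\cdot)-\kappa_r(\ge i,\cdot)&\le\textstyle\sum_{i'\ge i}|i'|,\label{L5}\\
\kappa_r(i,\cdot)&=0 &&\text{if $i$ is a collision level},\label{L6}\\
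\omega^r(i,\le k)&\le\tau_r(i,\le k) &&\text{if $k$ is a broadcast level},\label{L7}\\
\tau_r(\le i,k)+\kappa_r(>i,k)&\le|k| &&\text{if $k$ is a broadcast level}.\label{L8}
\end{align}
\end{definition}

This system has $O(\Lambda^2)$ variables and constraints.

\begin{theorem}\label{main}
The following hold for the two-hop interference network.
\begin{enumerate}
\item If neither hop is critical, the Hausdorff distance between $\mathcal C(P)$ and $(\frac12\log P)\cR$ is bounded by a constant depending only on $\Gamma$ and $\Lambda$. In particular, $\mathcal D=\cR$ for all coefficients.
\item If neither hop is critical and the exponents are integers, $\cR$ is the capacity region of the linear deterministic model over every finite field. It is achieved by linear codes.
\item For arbitrary exponents, $\mathcal D\subseteq\cR$, with equality for Lebesgue almost all coefficients.
\end{enumerate}
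\end{theorem}

The exceptions in part 3 are unavoidable, because a critical hop can be singular.

The network is \emph{symmetric} if $\alpha_{a1}=\alpha_{b2}=\alpha_d$ and $\alpha_{a2}=\alpha_{b1}=\alpha_c$, and likewise for $\beta$. Put $\bar\alpha=\max\{\alpha_d,\alpha_c\}$ and $\Delta=\alpha_d-\alpha_c$. For nonzero integers $j$, define
\[
\mu_j=\begin{cases}\min\{\bar\alpha,j\Delta\}-\min\{\bar\alpha,j\Delta-|\Delta|\},& j\Delta>0,\\ 0,&\text{otherwise.}\end{cases}
\]
Thus $\mu$ lists the pieces obtained by cutting $\bar\alpha$ in steps of $|\Delta|$, and the sign of the index records which links are stronger. Define $\bar\beta$ and $\nu_j$ in the same way for the second hop.

\begin{theorem}\label{sym}
If $\alpha_d\ne\alpha_c$ and $\beta_d\ne\beta_c$, the sum GDoF of the symmetric network is $2d$, where $d$ is the largest number satisfying
\begin{align}
2d&\le\bar\alpha+\bar\beta-\max_j|\mu_j-\nu_j|,\label{S1}\\
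\sum_{j\ne0}(d-c_j)^+&\le d,\qquad c_j=\min\{\bar\alpha-\mu_j,\bar\beta-\nu_j\}.\label{S2}
\end{align}
\end{theorem}

Condition \eqref{S2} includes the cut-set bound $d\le\min\{\bar\alpha,\bar\beta\}$, since otherwise the sum diverges. The terms $j=\pm1$ in \eqref{S1} are analogues of the rank-mismatch bound of \cite{SKJ}. Taking $\alpha_c=0$ and $\alpha_d$ large recovers the W-curve of \cite{ETW}.

The terms with larger $|j|$ cannot be dropped. Let $\alpha_d=\beta_d=1$, $\alpha_c=1-1/q$ and $\beta_c=\alpha_c+\epsilon$, where $q\ge2$ is an integer and $0\le\epsilon\le1/(q^2+q)$. The maximum in \eqref{S1} is $\nu_{q+1}=q\epsilon$. At $d=1-q\epsilon/2$, the sum in \eqref{S2} is $1-q(q-1)\epsilon/2\le d$. Therefore
\[
\text{sum GDoF}=2-q\epsilon .
\]
Since every slope $-q$ occurs, no formula made of finitely many affine expressions, like those in \cite{ETW,CS}, can describe this network.

The gap in part 1 of Theorem \ref{main} must depend on $\Lambda$. If both hops have direct gains $\sqrt P$ and cross gains $\sqrt P-1$, Theorem \ref{sym} gives $(1,1)\in\cR$. The cut-set bound, however, limits the sum rate to $\frac12\log P$ plus an absolute constant.

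Section \ref{UB} proves the upper bounds, and Section \ref{ACH} proves achievability for noncritical hops. Section \ref{EX} proves Theorem \ref{sym}, and the Appendix treats critical hops.

\section{Upper Bounds}\label{UB}
Scaling all exponents scales $\cR$ and preserves the level graphs. In this section and the next we therefore take $P=4$, so that exponents and widths are measured in bits. Constants, including those in $O(\cdot)$, depend only on $\Gamma$ and $\Lambda$.

We use Hoffman's bound \cite{Hof}: for each matrix $A$ there is a constant $c_A$ such that a point violating a feasible system $Ax\le b$ by at most $\epsilon$ lies within $c_A\epsilon$ of a solution. It applies uniformly to \eqref{L1}--\eqref{L8}. Indeed, the widths occur only in $b$, zero is a solution, and only finitely many matrices arise for a given $\Lambda$.

\begin{theorem}\label{upper}
For arbitrary exponents, every achievable pair lies within $O(1)$ of $\cR$. In the deterministic model it lies in $\cR$.
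\end{theorem}

\begin{proof}
Consider a reliable code of large length $n$. We first discretize the signals, in the spirit of \cite{BT}. Represent a transmit level whose lower end has depth $x$ by $\lfloor2^xx_s^n\rfloor$ or $\lfloor2^xu_r^n\rfloor$. Represent a receive level whose lower end has height $y$ by $\lfloor2^{-y}y_r^n\rfloor$ or $\lfloor2^{-y}v_s^n\rfloor$. Let $X_s,Y_r,U_r,V_s$ be the lists of all levels of the respective signals. Superscripts such as $\le\ell$ select levels from these lists.

Let $\Phi=(y_a^n,y_b^n)\bmod1$. We write $\mathsf H$ and $\mathsf I$ for entropy and mutual information conditioned on $\Phi$ and divided by $n$. We say that $S$ \emph{determines} $T$ if $\mathsf H(T|S)=O(1)$. All relations between these quantities below hold up to $O(1)$. The following four properties are all that we need from the channel.
\begin{itemize}
\item[(P1)] The entropy of a level $\ell$, given the higher levels of the same signal, is at most $|\ell|$.
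\item[(P2)] Fix a receive level. Consider the received signal down to that level and, for each of the two transmitters, its levels that arrive at or above that level. Any two of these three lists determine the third.
\item[(P3)] $M_s$ determines $X_s$, $Y_r$ determines $U_r$, and $V_s$ determines $M_s$.
\item[(P4)] $\mathsf H(M_1,M_2)=R_1+R_2$.
\end{itemize}

For (P1) and (P2), use the maximum entropy bound for integer variables. If $T$ gives an estimate of a real sequence $S^n$ with mean square error $O(4^x)$ per entry, where $x\ge0$, then $H(\lfloor S^n\rfloor|T)\le n(x+O(1))$. This gives (P1), with the power constraints covering the top levels. For (P2), divide the channel equation by $2^y$. Each signal term in it either has bounded power or is known within $O(1)$ from the corresponding list, and the noise has bounded power.

The first two claims of (P3) hold because $\lfloor y_r^n\rfloor$ and $\Phi$ give $y_r^n$. The third follows from Fano's inequality and
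\[
I(M_s;v_s^n\,|\,\lfloor v_s^n\rfloor)\le H(\lfloor v_s^n\rfloor\,|\,u_a^n,u_b^n)-nh(z_s')=O(n).
\]
Finally, (P4) follows from $I(M_1,M_2;\Phi)\le-2n\,h(z_a\bmod1)=O(n)$.

By (P2) and (P3), $X=(X_1,X_2)$ determines all signals and both messages. By (P4), it follows that $\mathsf H(X_s)=R_s$ and $\mathsf I(X_1;X_2)=0$. Define
\[
\omega_s(\ell,\ell')=\mathsf I(X_s^{\le\ell};V_s^{\le\ell'}\,|\,X_s^{<\ell},V_s^{<\ell'}).
\]
By the chain rule, the sum of this array over a rectangle is a single conditional mutual information. Thus \eqref{L1} holds with $d_s=R_s$.

Now fix $r$, and write $Y=Y_r$ and $U=U_{\bar r}$. From here on, $X_s^{\le i}$ denotes the source levels with $\pi_r\le i$, and $V_s^{\le k}$ denotes the destination levels with $\sigma_{\bar r}\le k$. Put $X^{\le i}=(X_1^{\le i},X_2^{\le i})$. Properties (P2) and (P3) give two facts.
\begin{itemize}
\item[(F1)] Given $Y$, the lists $X_1^{\le i}$ and $X_2^{\le i}$ determine each other if $i<\infty$.
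\item[(F2)] Given $Y$, the list $U^{\le k}$ determines $V_s^{\le k}$ for every $k\ge0$. The converse holds if $k$ is linked to destination $s$.
\end{itemize}
In particular, $(Y,U)$ determines $X$. Define
\begin{align*}
\kappa_r(i,k)&=\mathsf I(X^{\le i};U^{\le k}\,|\,X^{<i},U^{<k},Y),&
\tau_r(i,k)&=\mathsf I(X^{\le i};U^{\le k}\,|\,X^{<i},U^{<k}).
\end{align*}

\emph{Constraints \eqref{L2} and \eqref{L3}.} The chain rule gives
\begin{align*}
\kappa_r(i,\ge k)&=\mathsf H(X^{\le i}|X^{<i},U^{<k},Y),&
\omega_s^r(i,\ge k)&=\mathsf H(X_s^{\le i}|X_s^{<i},V_s^{<k}).
\end{align*}
By (F2), the conditioning on the left determines that on the right. Then (F1) gives \eqref{L2}, and subadditivity gives \eqref{L3}.

\emph{Constraint \eqref{L4}.} We have $\kappa_r(\ge i,k)=\mathsf H(U^{\le k}|U^{<k},X^{<i},Y)\le|k|$. This suffices if $k$ is not linked to destination $s$, since then $\omega_s^r(\cdot,k)=0$. Otherwise, (P1) and (F2) give
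\[
\omega_s^r(<i,k)=\mathsf I(X_s^{<i};V_s^{\le k}|V_s^{<k})
\le|k|-\mathsf H(V_s^{\le k}|V_s^{<k},X_s^{<i})\le|k|-\kappa_r(\ge i,k).
\]

\emph{Constraint \eqref{L5}.} By the independence of the sources, its left side equals
\[
\mathsf H(X|X^{<i})-\mathsf H(X|X^{<i},Y)=\mathsf H(Y|X^{<i})\le\mathsf H(Y|Y^{<i}).
\]
Now apply (P1).

\emph{Constraint \eqref{L6}.} If $i$ is a collision level, $X^{<i}$ contains every source level linked to relay $\bar r$. So $(X^{<i},Y)$ determines both relay observations, and hence $X$.

\emph{Constraints \eqref{L7} and \eqref{L8}.} If $k$ is a broadcast level, $U^{\le k}$ alone determines both $V_s^{\le k}$. By the independence of the sources,
\[
\omega^r(i,\le k)\le\sum_s\mathsf I(X_s^{\le i};U^{\le k}|X_s^{<i})
\le\mathsf I(X^{\le i};U^{\le k}|X^{<i})=\tau_r(i,\le k).
\]
Moreover,
\[
\tau_r(\le i,k)\le|k|-\mathsf H(U^{\le k}|U^{<k},X^{\le i})\le|k|-\kappa_r(>i,k).
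\]

All constraints thus hold up to $O(1)$, and Hoffman's bound proves the Gaussian statement. In the deterministic model, the levels are blocks of entries and $\Phi$ is omitted. Properties (P1)--(P4) then hold with errors that vanish as $n\to\infty$, so the same argument gives the second statement.
\end{proof}

\section{Achievability: Functional Decode-and-Forward}\label{ACH}
Give each level an integer dimension $m_\ell\ge0$, with equal dimensions on linked levels. In the associated \emph{linear network}, level $\ell$ carries $m_\ell$ elements of a field, and each receive level is the sum of the transmit levels linked to it. Denote its channel matrices by $H_{rs}$ and $G_{sr}$. A \emph{linear code of size $(d_1,d_2)$} is a choice of linear maps at all nodes that delivers $d_s$ field elements from source $s$ to destination $s$ without interference.

\begin{theorem}\label{linear}
Suppose that neither hop is critical, and that \eqref{L1}--\eqref{L8} have an integer solution with $m_\ell$ in place of $|\ell|$. Then a linear code of size $(d_1,d_2)$ exists over $\mathbb Q$ and over every sufficiently large finite field.
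\end{theorem}

\begin{theorem}\label{lattice}
Suppose that neither hop is critical. There is a constant $c$ with the following property. If a linear code of size $(d_1,d_2)$ exists over $\mathbb Q$, and $\rho>0$ satisfies $\rho m_\ell<|\ell|-c$ whenever $m_\ell>0$, then $(\rho d_1,\rho d_2)$ is achievable in the Gaussian network.
\end{theorem}

Subsections A--E prove Theorem \ref{linear}, and Subsection F proves Theorem \ref{lattice}.

\subsection{Equivalent channels}
Call the matrices $\tilde H_{rs}$ of a hop \emph{admissible} if the block from a transmit level $\ell$ to a receive level $\ell'$ is
\begin{itemize}
\item invertible when $\ell'$ is linked to $\ell$,
\item arbitrary when $\ell'$ lies below a level linked to $\ell$,
\item zero otherwise.
\end{itemize}

\begin{lemma}\label{rigid}
Suppose that the level graph of a hop is a union of paths. For any admissible matrices there are invertible matrices $T_s,T_r$ at its nodes such that $\tilde H_{rs}=T_rH_{rs}T_s^{-1}$ for all $r,s$.
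\end{lemma}

\begin{proof}
For each level $\ell$ we choose a block $T_\ell$ of $m_\ell$ columns in the signal space of its node, zero above $\ell$ and invertible on $\ell$. We require $\tilde H_{rs}T_\ell=T_{\ell'}$ whenever $\ell$ is linked to $\ell'$.

Given $T_\ell$, this equation defines a block $T_{\ell'}$ of the required form. Given $T_{\ell'}$, it is a triangular system with a solution $T_\ell$ of the required form, because every level below $\ell'$ is linked to a level below $\ell$. So we can start at one end of each path and proceed along it.

If $\ell$ is not linked to $r$, then neither is any lower level, and $\tilde H_{rs}T_\ell=0$. The blocks of each node therefore form an invertible block triangular matrix, and these matrices satisfy $\tilde H_{rs}T_s=T_rH_{rs}$.
\end{proof}

The nodes can apply these changes of basis themselves. It therefore suffices to find a code for \emph{some} admissible matrices $\tilde H_{rs},\tilde G_{sr}$. Write $\tilde H_r=(\tilde H_{r1}\ \tilde H_{r2})$, and let $\tilde G_r$ be $\tilde G_{1r}$ stacked on $\tilde G_{2r}$.

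We will choose free matrix entries generically, that is, outside the zeros of finitely many nonzero polynomials. This is possible over the fields in Theorem \ref{linear}. A matrix of free entries and zeros generically has full column rank if its columns can be matched to distinct rows through free entries, and similarly for row rank. In each matching below the sets of allowed partners are nested, so Hall's condition reduces to one count per threshold.

\subsection{Message splitting}
Split message $s$ into $d_s$ field elements, called \emph{symbols}, of which $\omega_s(\ell,\ell')$ have type $(\ell,\ell')$. Each symbol of this type is placed on its own coordinate of source level $\ell$ and is read from its own coordinate of destination level $\ell'$. There is room for this by \eqref{L1}.

Let $W=W_1\oplus W_2$ be the message space. Let $E=\operatorname{diag}(E_1,E_2)$ be the coordinate inclusion at the sources, and $D=\operatorname{diag}(D_1,D_2)$ the coordinate projection at the destinations.

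The next two steps are performed once for each $r$. They choose $\tilde G_{\bar r}$ and $\tilde H_r$ so that relay $\bar r$ can supply every message direction that relay $r$ cannot see. For the given $r$, a symbol of type $(\ell,\ell')$ has \emph{position} $(\pi_r(\ell),\sigma_{\bar r}(\ell'))$. Let $W_s^i$ be spanned by the symbols of message $s$ whose position has first entry $i$. Put $W^i=W_1^i\oplus W_2^i$ and $W^{\ge i}=\bigoplus_{i'\ge i}W^{i'}$.

\subsection{Designing the second hop}
On transmit level $k$ of relay $\bar r$, give the label $i$ to $\kappa_r(i,k)$ coordinates, and give the remaining coordinates the label $0$. There is room for this by \eqref{L4} with the smallest $i$.

Let $\tilde G_{\bar r}$ have the zeros required by admissibility. In addition, set to zero the entry from a coordinate with label $i$ to any symbol whose position has first entry less than $i$. All other entries are generic. Thus a coordinate with label $i$ on level $k$ has a free entry to a symbol at position $(i',k')$ exactly when $i'\ge i$ and $k'\ge k$. The matrix has the following properties.
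\begin{itemize}
\item[(G1)] \emph{It is admissible.} Consider the square block from level $k$ to a linked level of destination $s$. The $\omega_s^r(<i,k)$ symbol rows with first entry less than $i$ can use only the $m_k-\kappa_r(\ge i,k)$ columns with label less than $i$. Rows carrying no symbol are unrestricted. So \eqref{L4} is Hall's condition, and the block is invertible.
\item[(G2)] \emph{For $i<\infty$ and each $s$, the block of $D\tilde G_{\bar r}$ from label $i$ to $W_s^i$ is injective.} Here Hall's condition is \eqref{L2}.
\item[(G3)] \emph{The block from label $\infty$ to $W^\infty$ is bijective.} It is injective by \eqref{L3}, and then square by \eqref{L5} with $i=\infty$.
\item[(G4)] \emph{The rows of $D\tilde G_{\bar r}$ at positions $(i,k)$ with $k$ a broadcast level are linearly independent.} To see this, create $\tau_r(i,k)$ tokens at each such position. By \eqref{L7}, the symbols at $(i,k)$ can be matched to distinct tokens at $(i,k')$ with $k'\le k$. By \eqref{L8}, the tokens at $(i,k')$ can be matched to distinct coordinates of level $k'$ with label at most $i$. The composed matching uses only free entries.
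\end{itemize}

Let $\cN_{\bar r}\subseteq W$ be the column space of $D\tilde G_{\bar r}$. Let $\cK_r$ be the span of its columns with nonzero labels, so that
\begin{equation}\label{incl}
\cK_r\subseteq\cN_{\bar r}.
\end{equation}
The columns with label $i$ lie in $W^{\ge i}$. By (G2) and (G3), their components in $W^i$ are independent. Let $K^i$ be the span of these components. It follows that $\cK_r\cap W^{\ge i}$ is spanned by the columns with labels at least $i$. Also $K^\infty=W^\infty$. For $i<\infty$, (G2) applied to the other user gives
\begin{equation}\label{trans}
K^i\cap W_s^i=0 .
\end{equation}

\subsection{Designing the first hop}
Choose a complement $Q^i$ of $K^i$ in $W^i$. Then
\[
W^{\ge i}=(\cK_r\cap W^{\ge i})\oplus\bigoplus_{i'\ge i}Q^{i'} .
\]
Define a linear map $\varphi$ from $W$ to the receive space of relay $r$ as follows. It vanishes on $\cK_r$, and it maps each $Q^i$ generically into the levels $i,i+1,\dots$. The left side of \eqref{L5} is $\sum_{i'\ge i}\dim Q^{i'}$. So \eqref{L5} is Hall's condition for $\varphi$ to be injective on $\bigoplus_iQ^i$, and $\ker\varphi=\cK_r$.

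The map $\varphi$ vanishes on $W^\infty$ and sends $W^{\ge i}$ into the levels $i,i+1,\dots$. Its block from $W^i$ to level $i$ is a generic map on $W^i/K^i$. This block is injective on each $W_s^i$, by \eqref{trans} and because $\dim W_s^i\le m_i$.

Use the columns of $\varphi$ as the columns of $\tilde H_r$ at the coordinates that carry symbols. Choose the other columns so that the blocks between linked levels become invertible. This gives admissible matrices with
\[
\ker(\tilde H_rE)=\cK_r .
\]

\subsection{Relay processing}
We claim that
\begin{equation}\label{full}
\cK_a\cap\cK_b=0,\qquad \cN_a+\cN_b=W .
\end{equation}

Suppose that $0\ne(w_1,w_2)\in\cK_a\cap\cK_b$. If $w_s\ne0$, let $\ell_s$ be the highest level on which $E_sw_s$ is nonzero. By admissibility, $\tilde H_{rs}E_sw_s$ vanishes if $\pi_r(\ell_s)=\infty$, and otherwise its highest nonzero level is $\pi_r(\ell_s)$. The two contributions cancel at each relay, and every level has a link. Hence both $w_s$ are nonzero, and $\pi_r(\ell_1)=\pi_r(\ell_2)$ for both $r$.

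If both values are finite, the level graph contains a four-cycle, which is excluded. Otherwise exactly one value $i=\pi_r(\ell_1)$ is finite, and it is a collision level. Then $(w_1,w_2)$ lies in $\cK_r\cap W^{\ge i}$ and has a nonzero component in $W^i$. This means $K^i\ne0$, contrary to \eqref{L6}.

Next suppose that a nonzero row vector $(f_1,f_2)$ annihilates $\cN_a+\cN_b$. If $f_s\ne0$, let $\ell_s$ be the lowest level on which $f_sD_s$ is nonzero. Then $f_sD_s\tilde G_{sr}$ vanishes if $\sigma_r(\ell_s)=0$, and otherwise its lowest nonzero level is $\sigma_r(\ell_s)$. As before, either there is a four-cycle, or $\ell_1$ and $\ell_2$ are linked to one broadcast level. In the latter case $(f_1,f_2)$ is a dependence among the rows in (G4). This proves \eqref{full}.

The last step is a form of the solvability criterion of Baksalary and Kala \cite{BK}. Extend a basis of $\cK_a\oplus\cK_b$ to a basis of $W$ by vectors from $\cN_a\cup\cN_b$. By \eqref{incl}, this yields
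\[
W=\mathcal M_a\oplus\mathcal M_b,\qquad \cK_{\bar r}\subseteq\mathcal M_r\subseteq\cN_r .
\]
The projection $\Pi_r$ onto $\mathcal M_r$ along $\mathcal M_{\bar r}$ vanishes on $\cK_r$ and has its image in $\cN_r$. Hence there are matrices $L_r,F_r$ with
\begin{equation}\label{proj}
L_r\tilde H_rE=\Pi_r=D\tilde G_rF_r .
\end{equation}
Relay $r$ applies $F_rL_r$ to its observation. The destinations then read $\Pi_a^2w+\Pi_b^2w=w$. Together with Lemma \ref{rigid}, this proves Theorem \ref{linear}. \hfill$\square$

\subsection{Lattice encoding and decoding}
We realize each hop of the linear network by successive compute-and-forward \cite{NG,Naz}, as in \cite{CS}. Since a constant loss is allowed, an elementary version suffices.

Fix a large prime $p$ that divides no denominator of the linear code. Identify $\mathbf c\in\mathbb F_p^n$ with the point $\mathbf c/p\in[0,1)^n$ of the torus $\mathbb R^n/\mathbb Z^n$. If $p\epsilon\ge1$, a Euclidean ball of radius $\epsilon\sqrt n$ around zero contains at most $(5p\epsilon)^n$ of these points. The Gilbert--Varshamov argument therefore gives linear codes with minimum distance at least $\epsilon\sqrt n$ at any rate below $\log(1/(5\epsilon))$.

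On each level with $m_\ell>0$, use such a code with $\epsilon=2^{c-|\ell|}/5$ and dimension $m_\ell\lfloor n\rho/\log p\rfloor$. Linked levels use the same code and the same linear encoder. Levels with $m_\ell=0$ are silent.

Choose real numbers $\lambda_\ell$ such that $\lambda_{\ell'}=h_{rs}\lambda_\ell$ on every link from a transmit level $\ell$ to a receive level $\ell'$. This is possible because the level graph is a union of paths. They can be scaled so that $\sum_\ell|\lambda_\ell|\le1$ and $1/|\lambda_\ell|=O(1)$. Each transmitter sends the sum over its levels of $\lambda_\ell2^{-x}\mathbf c_\ell/p$, where $\mathbf c_\ell$ is the codeword and $x$ is the depth of the upper end of $\ell$. This meets the power constraint.

With probability tending to one, each noise vector has norm at most $2\sqrt n$. Consider the highest active level $\ell'$ of a receiver, with upper end at height $y$. After division by $\lambda_{\ell'}2^y$, the received signal is
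\[
(\mathbf c+\mathbf c')/p+\mathbf e+\mathbf z,\qquad
\|\mathbf e\|_\infty=O(2^{-|\ell'|}),\quad\|\mathbf z\|_2=O(2^{-|\ell'|}\sqrt n).
\]
Here $\mathbf c,\mathbf c'$ are the codewords on the linked levels, one of which may be absent, and $\mathbf e$ contains all weaker signals. For a large constant $c$, we have $\|\mathbf e\|_\infty\le1/4$ and $\|\mathbf e+\mathbf z\|_2<\epsilon\sqrt n/2$. So the receiver decodes $\mathbf c+\mathbf c'$ modulo $p$.

It subtracts the decoded point and reduces the result modulo one to $[-1/2,1/2)^n$. This leaves $\mathbf e+\mathbf z'$. An entry of $\mathbf z'$ differs from that of $\mathbf z$ only if the latter has magnitude at least $1/4$, and the former always has magnitude at most $3/4$. Thus $\|\mathbf z'\|_2\le3\|\mathbf z\|_2$. The receiver rescales and proceeds to the next active level. There are at most $\Lambda$ stages, so one constant $c$ serves for all of them.

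Each hop thus provides $\lfloor n\rho/\log p\rfloor$ parallel copies of its linear counterpart over $\mathbb F_p$. We run the linear code on these copies, with the relays forwarding one block later. The delay costs a vanishing fraction of the rate over many blocks. This proves Theorem \ref{lattice}. \hfill$\square$

\subsection{Proof of parts 1 and 2 of Theorem \ref{main}}
Regard the widths as nonnegative variables that agree on linked levels. Then \eqref{L1}--\eqref{L8} define a rational polyhedral cone, and rational points are dense in each of its faces. Every solution, together with its widths, is therefore a limit of integer solutions divided by integers $N\to\infty$, with zero widths kept at zero.

For part 1, replace each width by $(|\ell|-c-1)^+$. By Hoffman's bound, every point of $\cR$ is within $O(1)$ of a solution for the reduced widths. Approximate that solution as above, and apply Theorems \ref{linear} and \ref{lattice} with $\rho=1/N$.

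For part 2, each vertex of $\cR$, multiplied by a suitable $N$, comes from an integer solution with $m_\ell=N|\ell|$. Moreover, $Ne$ uses of the deterministic network over $\mathbb F_q$ form the linear network over $\mathbb F_{q^e}$. Apply Theorem \ref{linear} with $e$ large, and time-share between the vertices.

In both cases, Theorem \ref{upper} supplies the converse. \hfill$\square$

\section{GDoF: The Symmetric Network}\label{EX}
Since linear codes are optimal, Theorem \ref{sym} becomes a question about Jordan forms. For a square matrix $A$ and $j\ge1$, let
\[
w_j(A,\lambda)=\dim\ker(A-\lambda I)^j-\dim\ker(A-\lambda I)^{j-1}.
\]
This is the number of Jordan blocks of size at least $j$ with eigenvalue $\lambda$. We abbreviate $w_j(A)=w_j(A,0)$ and $w_{-j}(A)=w_j(A,1)$.

Call $B$ a \emph{compression} of $A$ if $B=LAE$ for some $L,E$ with $LE=I$. Equivalently, $B$ is a principal submatrix of a matrix similar to $A$. We use the interlacing theorem of Thompson \cite{Tho} and de S\'a \cite{Sa}, in the following form. If $A$ and $B$ are rational matrices of orders $q+e$ and $q$, then $B$ is a compression of $A$ over $\mathbb Q$ if and only if
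\begin{equation}\label{inter}
|w_j(A,\lambda)-w_j(B,\lambda)|\le e\qquad\text{for all }j\ge1,\ \lambda\in\mathbb C.
\end{equation}

Take dimensions $m_\ell=N|\ell|+o(N)$ that are equal on levels of equal width. In the first hop, the stronger links then have matrix $I$. The weaker links have a nilpotent matrix $S$ that moves each level down by $|\Delta|$. It has order $N\bar\alpha+o(N)$, and
\begin{equation}\label{kerS}
\dim\ker S^j=N\min\{\bar\alpha,j|\Delta|\}+o(N).
\end{equation}
The second hop has the same form.

\subsection{Upper bound}
By convexity and symmetry, the sum GDoF is attained at a point $(d,d)$. Section \ref{ACH} gives linear codes with $\dim W=2Nd+o(N)$. After adding unused coordinates, their dimensions $m_\ell$ are as above. After absorbing the changes of basis, \eqref{proj} holds for the true matrices, with $E$ and $D$ still block diagonal.

Let $H=(H_{rs})$ and $G=(G_{sr})$ be the full matrices of the hops. Obtain $H^\times,G^\times$ from them by keeping only the cross links, and put $A=H^{-1}H^\times$ and $A'=G^{-1}G^\times$. With $\Sigma=\left(\begin{smallmatrix}0&S\\S&0\end{smallmatrix}\right)$, the matrix $(I+\Sigma)^{-1}\Sigma$ equals $A$ if $\Delta>0$, and equals $I-A$ if $\Delta<0$. So \eqref{kerS} and its analogue give
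\[
w_j(A)=2N\mu_j+o(N),\qquad w_j(A')=2N\nu_j+o(N).
\]

Let $J_s$ be the coordinate projection of $W$ onto $W_s$. Put $L=(L_a\ L_b)$, and let $F$ be $F_a$ stacked on $F_b$. By \eqref{proj}, $LHE=DGF=I$, and
\[
B:=LH^\times E=\Pi_aJ_2+\Pi_bJ_1,\qquad B':=DG^\times F=J_2\Pi_a+J_1\Pi_b .
\]
Thus $B$ and $B'$ are compressions of $A$ and $A'$. They are also similar, because $I-2B$ and $I-2B'$ are the products of the involutions $\Pi_a-\Pi_b$ and $J_1-J_2$ in the two possible orders.

Put $b_j=w_j(B)/(2N)$. By \eqref{inter},
\[
|b_j-\mu_j|\le\bar\alpha-d+o(1),\qquad |b_j-\nu_j|\le\bar\beta-d+o(1).
\]
The triangle inequality gives \eqref{S1}. Also $b_j\ge(d-c_j)^+-o(1)$, while $\sum_jb_j\le d+o(1)$. This gives \eqref{S2}.

\subsection{Achievability}
Let $d>0$ satisfy \eqref{S1} and \eqref{S2}. The set $\mathcal J=\{j:c_j<d\}$ is finite. Take any $0<d'<d$ that exceeds $c_j$ for all $j\in\mathcal J$, and put $q=\lfloor Nd'\rfloor$ and $m_\ell=\lfloor N|\ell|\rfloor$.

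Let $H_d,H_c,G_d,G_c$ be the direct and cross link matrices. Now put $A=(H_d+H_c)^{-1}H_c$ and $A'=(G_d+G_c)^{-1}G_c$, of orders $q+e$ and $q+e'$. As before, $w_j(A)=N\mu_j+o(N)$ and $w_j(A')=N\nu_j+o(N)$. For large $N$, we have $e,e'\ge1$, and \eqref{S1} gives $|w_j(A)-w_j(A')|\le e+e'$. So the integers
\[
t_j=\max\{0,\ w_j(A)-e,\ w_j(A')-e'\}=N(d'-c_j)^++o(N)
\]
are within $e$ of $w_j(A)$ and within $e'$ of $w_j(A')$. They are nonincreasing in $|j|$ for each sign of $j$, and they vanish outside $\mathcal J$.

Their sum is at most $q$. If $|\mathcal J|\le1$, this follows from $t_j\le q$. Otherwise it follows from
\[
\sum_{j\in\mathcal J}(d'-c_j)\le d-|\mathcal J|(d-d')<d'.
\]
Hence there is a rational matrix $B$ of order $q$ with $w_j(B)=t_j$, whose remaining eigenvalues are simple and different from $1/2$. By \eqref{inter}, it is a compression of both $A$ and $A'$.

Write $B=LAE$ with $LE=I$. Both sources precode with $E$, and both relays apply $L(H_d+H_c)^{-1}$. This turns the direct links into $I-B$ and the cross links into $B$. We do the same in the second hop, and let relay $b$ reverse its sign. The end-to-end map is
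\[
\begin{pmatrix}I-B&B\\B&I-B\end{pmatrix}
\begin{pmatrix}I&0\\0&-I\end{pmatrix}
\begin{pmatrix}I-B&B\\B&I-B\end{pmatrix}
=\begin{pmatrix}I-2B&0\\0&2B-I\end{pmatrix}.
\]
Since $I-2B$ is invertible, this gives a linear code of size $(q,q)$. By Theorem \ref{lattice}, $(d',d')\in\mathcal D$. Letting $d'\uparrow d$ proves Theorem \ref{sym}. \hfill$\square$

\appendix[Proof of Part 3 of Theorem \ref{main}]
The converse is Theorem \ref{upper}. For achievability, we unroll the cycles of the level graphs into paths, and realize these paths by real interference alignment \cite{MOMK}, following the idea of \cite{Gou}.

Take an integer solution of \eqref{L1}--\eqref{L8} with $m_\ell/N<|\ell|-2\epsilon$ for all $\ell$ and some $\epsilon>0$. The pairs $(d_1,d_2)/N$ obtained in this way are dense in $\cR$.

\emph{Unrolling.} Construct admissible rational matrices as in Sections \ref{ACH}-B to \ref{ACH}-D, which did not use the absence of cycles. Multiply $\tilde H_{b2}$ and $\tilde G_{1a}$ by an indeterminate $t$, and work over $\mathbb Q(t)$. Both $\cK_b$ and $\cN_a$ are transformed by $(w_1,w_2)\mapsto(tw_1,w_2)$, so \eqref{incl} remains true.

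So does \eqref{full}. The only new case in its proof is a four-cycle. There the components on $\ell_1,\ell_2$ would form a right or left null vector of a $2\times2$ array of invertible rational blocks, one of them multiplied by $t$. Such an array is invertible at $t=0$, and hence over $\mathbb Q(t)$.

Section \ref{ACH}-E now gives relay matrices over $\mathbb Q(t)$. After clearing denominators, they are polynomial, and the end-to-end map is multiplication by a nonzero scalar polynomial. Let the symbols be polynomials of degree less than $T-T_0$, where $T_0$ is fixed and large enough that all inputs have degree less than $T$.

Written coefficient by coefficient, this is a rational linear code of size $(T-T_0)(d_1,d_2)$ for an unrolled network. In each hop of this network, every transmitter has copies $0,\dots,T-1$ and every receiver has copies $0,\dots,T$. The link multiplied by $t$ joins copy $j$ to copy $j+1$, and the other links join equal indices. The unrolled level graphs are unions of paths. The proof of Lemma \ref{rigid} therefore applies, and we may replace all link matrices by $H_{rs}$ and $G_{sr}$.

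\emph{Realization.} Rescale the inputs and outputs of a Gaussian hop by constants, so that three coefficients equal one and the link multiplied by $t$ has some coefficient $\theta$. By Sprind\v zuk's theorem \cite{Spr}, almost every $\theta$ has the following property. For every $T$ and $\eta>0$ there is $c'>0$ such that
\begin{equation}\label{spr}
|f(\theta)|\ge c'Q^{-T-\eta}
\end{equation}
for all nonzero integer polynomials $f$ of degree at most $T$ with coefficients bounded by $Q$. This holds in both hops for almost all channel coefficients.

Choose a prime $p$ within a factor two of $P^{1/(2N(T+1))}$, and put $Q_\ell=(2p)^{m_\ell}$. Use the $m_\ell$ elements of $\mathbb F_p$ on copy $j$ of level $\ell$ as the base-$2p$ digits of an integer $a_{\ell j}$. If the lower end of $\ell$ has depth $x$, send on it
\[
P^{\epsilon-x/2}Q_\ell^T\sum_{j<T}a_{\ell j}\theta^j=o\big(P^{(|\ell|-x)/2}\big).
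\]
The power constraints hold for large $P$.

A receive level $\ell'$ with lower end at height $y$ then carries $P^{\epsilon+y/2}Q_{\ell'}^Tf(\theta)$. The coefficients of $f$ are less than $Q_{\ell'}$. No carries occur, so their digits give the required sums modulo $p$. By \eqref{spr} with $\eta$ small, distinct choices of $f$ give values at least $P^{(\epsilon+y)/2}$ apart. All weaker signals are $o(P^{y/2})$. Decoding the levels from the top therefore succeeds with probability tending to one, uniformly in the inputs.

One channel use thus carries the unrolled code modulo $p$, with an error probability that vanishes as $P\to\infty$. With independent uniform symbols, Fano's inequality gives user $s$ an end-to-end mutual information of at least $(1-o(1))(T-T_0)d_s\log p$. Single-user outer codes then achieve the GDoF pair
\[
\frac{T-T_0}{T+1}\cdot\frac{(d_1,d_2)}{N}.
\]
Since $\mathcal D$ is closed, letting $T\to\infty$ completes the proof. \hfill$\square$

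\end{document}
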